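# Sharp global stability of the Escobar constant for Euclidean domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every bounded smooth domain in $\mathbb R^n$, $n\ge3$, the deficit $\delta$ of the Escobar constant controls the square of the Fraenkel asymmetry, with a constant depending only on $n$. When $\delta$ is small, the domain arises from a topological ball, pinched between concentric spheres with ratio of radii $1+O(\delta^{1/2})$, by removing holes of relative volume $O(\delta^{n/(n-2)})$. All these exponents are optimal. The proof uses test functions built from the gradient of a Green function and an analysis of the first scale at which the boundary fails to be flat.

## 1. Introduction

The Escobar constant is the conformal invariant whose minimizers solve the scalar-flat boundary Yamabe problem. Among Euclidean domains it is largest for balls. We determine how far from a ball a domain can be when its constant is nearly maximal. No initial closeness to a ball, curvature bound or topological condition is assumed.

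### 1.1. The functional and the deficit

Let $n\ge3$, and put
$$m=n-1,\qquad q=\frac{2(n-1)}{n-2},\qquad \beta=\frac2q,\qquad \omega=|S^m|.$$
A *domain* is a bounded connected open subset of $\mathbb R^n$ with smooth boundary. Let $H$ be the averaged mean curvature, equal to $1$ for the unit ball $B_1$. Set
$$\mathcal N_\Omega(u)=\int_\Omega|\nabla u|^2+\frac{n-2}2\int_{\partial\Omega}Hu^2,\qquad C^*_{\rm Esc}(\Omega)=\inf_{u\in H^1(\Omega)}\frac{\mathcal N_\Omega(u)}{\|u\|^2_{L^q(\partial\Omega)}},$$
where $u$ has nonzero trace. Escobar [E1, E2] showed that $C^*_{\rm Esc}(\Omega)\le C^*_{\rm Esc}(B_1)=S_*:=\frac{n-2}2\omega^{1/m}$. The *deficit* is
$$\delta(\Omega)=S_*-C^*_{\rm Esc}(\Omega).$$
For a Möbius map $\Phi$, the substitution $u\mapsto|\Phi'|^{(n-2)/2}u\circ\Phi$ preserves the energy and the trace norm. Hence $\delta$ is Möbius invariant.

The Fraenkel asymmetry $\mathcal A(\Omega)$ is the infimum of $|\Omega\triangle B|/|\Omega|$ over balls with $|B|=|\Omega|$. A *hole* of $\Omega$ is a bounded component of its complement, and $\widehat\Omega$ is the union of $\Omega$ and its holes.

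### 1.2. Global comparison with a ball

**Theorem 1 (Fraenkel asymmetry).** *For every $n\ge3$ there is $c_n>0$ such that every domain $\Omega\subset\mathbb R^n$ satisfies*
$$\delta(\Omega)\ge c_n\,\mathcal A(\Omega)^2 .$$

Since $\mathcal A\le2$, this is a consequence of the following more precise statement.

**Theorem 2 (Domains with small deficit).** *For every $n\ge3$ there are $\delta_n,C_n>0$ with the following property. If $\delta=\delta(\Omega)\le\delta_n$, then the closure of $\widehat\Omega$ is diffeomorphic to a closed ball, and for some $x$ and $r$,*
$$B(x,r)\subset\widehat\Omega\subset B\big(x,(1+C_n\delta^{1/2})r\big),\qquad |\widehat\Omega\setminus\Omega|\le C_n\,\delta^{\frac n{n-2}}\,r^n .$$

If $\partial\Omega$ is connected, then $\widehat\Omega=\Omega$. The exponents in both theorems are optimal (Remark 5.1). The main energy estimate also controls the $H^{3/2}$ norm of radial graphs, with no assumption on their curvature.

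**Theorem 3 (Radial graphs).** *Let $0<\gamma<1$. There are $c,\epsilon>0$, depending on $n$ and $\gamma$, with the following property. If $f\in C^\infty(S^m)$ is orthogonal to the spherical harmonics of degree at most one and $\|f\|_{C^{1,\gamma}}\le\epsilon$, then $\Omega_f=\{r\theta:0\le r<1+f(\theta)\}$ satisfies $\delta(\Omega_f)\ge c\|f\|^2_{H^{3/2}}$.*

### 1.3. Relation to earlier work

Mukherjee and Sarkar [MS, Theorem 2.1] proved the estimate of Theorem 3 for graphs that are small in $C^2$, and deduced the quadratic asymmetry bound for them. For $n\ge6$ they extended that bound to star-shaped domains, with a constant depending on $C^{6,\alpha}$ and size bounds [MS, Corollary 5.4]. Theorem 1 removes all these restrictions. The quadratic form in (2.8) is the one they computed. Their estimates for general Riemannian metrics are not considered here.

Mazurowski and Yao [MY] treated domains in $\mathbb R^3$ with connected boundary. They showed that a small deficit forces the domain to be diffeomorphic to a ball, and that a deficit $O(\epsilon^9)$ pinches it between balls with ratio of radii $1+\epsilon$. Theorem 2 replaces the exponent $9$ by the optimal exponent $2$, in every dimension, and allows holes. We borrow two ideas from [MY]. One is to use inversions to examine all scales. The other, in dimension three, is to test with the square root of the gradient of a capacitary potential and apply Gauss–Bonnet to the level sets, following Stern [St].

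The subharmonicity of $|\nabla G|^\beta$ for harmonic $G$ is due to Stein and Weiss [SW]. The function $b$ and the tensor $T$ of Section 2 come from the monotonicity formulas of Colding [Co] and Agostiniani–Mazzieri [AM]. The numbers $\vartheta$ of Section 3 are a spherical version of the flatness numbers of Jones [Jo]. The borderline case $n=4$ of Proposition 4.1 reflects the logarithmic term in Marques's proof of the strict inequality [Ma]. Theorem 1 is the analogue of the sharp quantitative isoperimetric and Faber–Krahn inequalities [FMP, BDV].

Section 2 proves the energy estimate and Theorem 3. Section 3 converts the energy into approximation by spheres. Section 4 shows that a small deficit forces the flatness needed for both steps, and Section 5 proves Theorem 2. Unless stated otherwise, constants and smallness thresholds depend only on $n$. Some are obtained by compactness and are not explicit.

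## 2. Test functions built from a harmonic function

### 2.1. Pointwise identities

For a positive harmonic function $G$, put
$$v=1+G,\quad b=v^{-\frac1{n-2}},\quad \phi=\log|\nabla b|,\quad P=|\nabla b|^\beta,\quad w=vP=\Big(\frac{|\nabla G|}{n-2}\Big)^\beta .$$
For the Green function $|x|^{2-n}-1$ of $B_1$, we have $b=|x|$ and $P=1$.

Where $\nabla G\ne0$, let $N=\nabla b/|\nabla b|$. Let $A$ be the second fundamental form of the level sets with respect to $N$, with $H=\operatorname{tr}A/m$ and trace-free part $\mathring A$. Write $\nabla\phi=\tau+\phi_NN$ with $\tau\perp N$, and define
$$\mathcal T^2=|\mathring A|^2+|\nabla\phi|^2,\qquad V=|\nabla\sqrt P|^2-\tfrac12\Delta w .$$
In an orthonormal frame ending with $N$,
$$\nabla^2G=-|\nabla G|\begin{pmatrix}A&\tau\\ \tau^{\mathsf t}&-mH\end{pmatrix},\qquad \phi_N=m\Big(\frac{|\nabla b|}b-H\Big).\tag{2.1}$$
Bochner's formula then gives
$$\partial_Nw=-(n-2)Hw,\qquad \Delta w=\beta w\big(|\mathring A|^2+\beta|\tau|^2\big).\tag{2.2}$$
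Put $F=b^2/2$ and $Z=|\nabla b|^2$. Then $\Delta F=nZ$, and
$$T:=\nabla^2F-ZI=b|\nabla b|\begin{pmatrix}\mathring A-\frac{\phi_N}mI&\tau\\ \tau^{\mathsf t}&\phi_N\end{pmatrix}.\tag{2.3}$$
We have $\partial_iT_{ij}=mZ_j$ and $\partial_iT_{jk}-\partial_kT_{ij}=Z_k\delta_{ij}-Z_i\delta_{jk}$. Hence $\Pi=2T^2-|T|^2I$ satisfies
$$\operatorname{div}\Pi=2(n-2)T\nabla Z,\qquad \Pi(N,N)=b^2Z\big(\beta\phi_N^2-|\mathring A|^2\big).\tag{2.4}$$

### 2.2. The boundary layer

**Lemma 2.1.** *There is $\epsilon_0>0$ with the following property. Let $0<\sigma\le\epsilon_0$, and let $\zeta$ be Lipschitz with compact support. On $\operatorname{supp}\zeta\cap\{G\le2\sigma\}$, suppose that the boundary is smooth, that $G$ vanishes on it, and that $\nabla G\ne0$ and $G\mathcal T\le\epsilon_0|\nabla G|$. Then*
$$\begin{aligned}\int_{G<\sigma}|\nabla(\zeta\sqrt P)|^2+\frac{n-2}2\int_{G=0}H\zeta^2P\le{}&\frac{n-2}2\int_{G=\sigma}H\zeta^2w-c\int_{G<\sigma}\zeta^2P\mathcal T^2\\&+C\int_{\sigma<G<2\sigma}\zeta^2P\mathcal T^2+C\int_{G<2\sigma}P|\nabla\zeta|\big(|\nabla\zeta|+|\zeta||\nabla G|\big).\end{aligned}$$

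*Proof.* By (2.2) and the divergence theorem for $\zeta^2\nabla w$, the left side equals
$$\frac{n-2}2\int_{G=\sigma}H\zeta^2w+\int_{G<\sigma}\Big(\zeta^2V+P|\nabla\zeta|^2-\zeta\nabla\zeta\cdot(P\nabla G+G\nabla P)\Big).$$
Here $G|\nabla P|\le P|\nabla G|$. Since $v\ge1$,
$$V\le P\Big(\frac{\beta^2}4\phi_N^2-\frac{\beta^2}4|\tau|^2-\frac\beta2|\mathring A|^2\Big)\le\frac{3\beta}8P\big(\beta\phi_N^2-|\mathring A|^2\big)-\frac{\beta^2}8P\mathcal T^2 .$$

To estimate the first term on the right, let $\chi(s)=\min(s,2\sigma-s)_+$ and
$$X=\chi(G)\,\zeta^2\,\frac P{b^2Z}\,\frac{\nabla G}{|\nabla G|^2}.$$
This field vanishes on the boundary, so $\int\operatorname{div}(\Pi X)=0$. By (2.4), differentiating $\chi$ produces $\chi'(G)\zeta^2P(\beta\phi_N^2-|\mathring A|^2)$. By (2.1), $|\nabla^2G|\le C|\nabla G|(\mathcal T+|\nabla G|)$. Also $|\nabla Z|\le2Z\mathcal T$. All the remaining terms are therefore bounded by
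$$C\chi(G)P\mathcal T^2\Big(\zeta^2+\frac{\zeta^2\mathcal T+|\zeta||\nabla\zeta|}{|\nabla G|}\Big)\le C\epsilon_0P\big(\zeta^2\mathcal T^2+|\nabla\zeta|^2\big).$$
Thus
$$\int_{G<\sigma}\zeta^2P(\beta\phi_N^2-|\mathring A|^2)\le C\int_{\sigma<G<2\sigma}\zeta^2P\mathcal T^2+C\epsilon_0\int_{G<2\sigma}P(\zeta^2\mathcal T^2+|\nabla\zeta|^2).$$
For small $\epsilon_0$, the lemma follows. ∎

### 2.3. The energy estimate

Call a bounded connected open set $D\ni0$ *normalized* if its Green function with pole $0$ is
$$G=|x|^{2-n}-1+(n-2)g,\qquad g(0)=0,\quad\nabla g(0)=0 .$$
If $B_{1-\epsilon}\subset D\subset B_{1+\epsilon}$ with $\epsilon$ small, a similarity close to the identity normalizes $D$. Indeed, by domain monotonicity, the regular part of the Green function on the diagonal has a maximum near $0$. Move this point to the origin, use the symmetry of the Green function, and dilate.

**Proposition 2.2.** *There is $\epsilon_1>0$ with the following property. Let $D$ be normalized, with $B_{1-\epsilon_1}\subset D\subset B_{1+\epsilon_1}$. Let $\zeta:\mathbb R^n\to[0,1]$ be Lipschitz and equal to $1$ on $B_{1-\epsilon_1}$. Suppose that:*

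1. *$\partial D$ is smooth near $\operatorname{supp}\zeta$;*
2. *$\nabla G\ne0$ and $G\mathcal T\le\epsilon_1|\nabla G|$ on $\operatorname{supp}\zeta\setminus\{0\}$;*
3. *for some $\delta\ge0$, $\mathcal N_D(u)\ge(S_*-\delta)\|u\|_{L^q(\partial D)}^2$ whenever $u$ is supported in $\operatorname{supp}\zeta$.*

*Then*
$$\mathcal E:=\int_D\zeta^2P\mathcal T^2\le C(\delta+\mathcal R),\qquad \mathcal R=\int_D\Big(P|\nabla\zeta|^2+(1+P)|\nabla G||\nabla\zeta|\Big).$$

*Proof.* We first record two identities. Near the pole, $w=|x|^{2-n}+O(|x|^2)$. So, whenever $\nabla G\neq0$ on $\{G\ge\sigma\}$, (2.2) gives
$$\int_{G>\sigma}|\nabla\sqrt P|^2+\frac{n-2}2\int_{G=\sigma}Hw=\frac{n-2}2\omega+\int_{G>\sigma}V.\tag{2.5}$$
On $\partial D$ we have $P^{q/2}=|\nabla G|/(n-2)$. Integration by parts gives
$$\omega-C\mathcal R\le\int_{\partial D}(\zeta\sqrt P)^q\le\omega.\tag{2.6}$$

Suppose the proposition is false. Then there is a sequence of examples with $\epsilon_1\to0$ and $\delta_j+\mathcal R_j=o(a_j^2)$, where $a_j=\mathcal E_j^{1/2}>0$.

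*Step 1. Linearization.* By domain monotonicity, $g_j\to0$ smoothly on compact subsets of $B_1$. With $r=|x|$, we have $b_j=r(1+(n-2)r^{n-2}g_j)^{-1/(n-2)}$. Thus, on $B_R$ with $\frac12\le R<1$,
$$\nabla\phi_j=-\nabla\partial_r(r^mg_j)+o(1)\big(|g_j|+|\nabla g_j|\big).$$
Expansion in spherical harmonics gives $\|\nabla\partial_r(r^mg_j)\|_{L^2(B_R)}\ge c\|g_j\|_{H^1(B_R)}$. Hence $\|g_j\|_{H^1(B_R)}\le Ca_j$ for large $j$.

Along a subsequence, $g_j/a_j\to g=\sum_{\ell\ge2}r^\ell Y_\ell$ locally smoothly in $B_1$, where $Y_\ell$ is a spherical harmonic of degree $\ell$. Then $\phi_j/a_j$ and $\mathring A_j/a_j$ converge to
$$\dot\phi=-\sum_\ell(\ell+m)r^{\ell+m-1}Y_\ell,\qquad \dot A=-\sum_\ell r^{\ell+m-2}\,\mathring\nabla^2_{S^m}Y_\ell .$$
The pole causes no difficulty, since $\mathcal T_j=O(a_jr^{n-1})$ there.

*Step 2. The quadratic form.* Put $\lambda_\ell=\ell(\ell+m-1)$. Then $\int|\mathring\nabla^2Y_\ell|^2=\beta\lambda_\ell(\ell-1)(\ell+m)\|Y_\ell\|_2^2$. Consequently
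$$\mathcal E_\infty:=\int_{B_1}\big(|\dot A|^2+|\nabla\dot\phi|^2\big)\asymp\sum_\ell\ell^3\|Y_\ell\|_2^2,$$
and $\mathcal E_\infty\le1$ by Fatou's lemma. For $\xi\in C_c^\infty(B_1)$, define
$$\mathcal Q(\xi)=\int_{B_1}\Big|\nabla\Big(\frac\beta2\dot\phi+\xi\Big)\Big|^2-\frac\beta2\int_{B_1}r^{2-n}\big(|\dot A|^2+\beta|\nabla^\top\dot\phi|^2\big).\tag{2.7}$$
Taking the infimum over $\xi$ replaces $\dot\phi$, in the first integral, by the harmonic extension of its trace. Per unit of $\|Y_\ell\|_2^2$, the three terms in (2.7) then equal
$$\frac{\beta^2}4\ell(\ell+m)^2,\qquad-\frac{\beta^2}4\ell(\ell-1)(\ell+m),\qquad-\frac{\beta^2}4\ell(\ell+m)^2 .$$
Therefore
$$\inf_\xi\mathcal Q(\xi)=-\frac{\beta^2}4\sum_{\ell\ge2}\ell(\ell-1)(\ell+m)\|Y_\ell\|_2^2\le-c\,\mathcal E_\infty.\tag{2.8}$$

*Step 3. The test function.* Take $u_j=\zeta_j\sqrt{P_j}+a_j\xi$. By hypothesis 3 and (2.6),
$$\mathcal N(u_j)\ge\tfrac{n-2}2\omega-o(a_j^2).$$
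For an upper bound, use (2.5) on $\{G_j>\sigma\}$ and Lemma 2.1 on $\{G_j<\sigma\}$. Divide by $a_j^2$, let $j\to\infty$, and then let $\sigma\to0$. The integral over $\{\sigma<G_j<2\sigma\}$ disappears because $\mathcal E_\infty<\infty$. The normalized integral of $\zeta_j^2P_j\mathcal T_j^2$ over $\{G_j<\sigma\}$ tends to $1-\mathcal E_\infty$. We obtain
$$0\le\mathcal Q(\xi)-c(1-\mathcal E_\infty)$$
for every $\xi$. This contradicts (2.8). ∎

*Proof of Theorem 3.* Normalize $\Omega_f$ by a similarity close to the identity. Schauder estimates show that $g$ is small in $C^{1,\gamma}$ up to the boundary, and that $\operatorname{dist}(\cdot,\partial\Omega_f)|\nabla^2g|$ is small. Hence $P\asymp1$, and Proposition 2.2 applies with $\zeta=1$. It gives $\|T\|_2+\|\nabla Z\|_2\le C\delta^{1/2}$.

Return to the original coordinates. By Poincaré's inequality, there is $Q=\frac\lambda2|x|^2+p\cdot x+c_0$, with $\lambda$ close to $1$, such that $\|F-Q\|_{H^2}\le C\delta^{1/2}$. The function $F$ is constant on the boundary. Projecting the trace of $Q$ onto the first harmonics therefore gives $|p|\le C\delta^{1/2}+C\epsilon\|f\|_2$.

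The field $Y=\nabla F-\lambda x$ is uniformly small, and its trace satisfies $\|Y\|_{H^{1/2}}\le C\delta^{1/2}+C|p|$. Since $\nabla F$ is normal to the boundary,
$$\nabla f=-\frac{(1+f)Y^\top}{\lambda(1+f)+Y\cdot\theta}.$$
Thus $\|\nabla f\|_{H^{1/2}}\le C\delta^{1/2}+C\epsilon\|f\|_2$. The last term can be absorbed because $f$ has mean zero. ∎

## 3. Flat boundaries and approximation by spheres

### 3.1. Regular points and flat pieces

For an open set $D$, let $d$ denote the distance to its complement. A point $p\in D$ is *$\eta$-regular* if some affine function $\ell$ with $|\nabla\ell|=1$ satisfies
$$|d-\ell|\le\eta\,d(p)\quad\text{on }B(p,d(p)/2).$$
The set $D$ is *$(\eta,R)$-regular* if all its points with $d<R$ are $\eta$-regular. This condition allows two sheets of $D$ to face each other across a thin gap, so we also need a two-sided notion.

An open set $W$ is *$\eta$-flat in a ball $B$* if, whenever $x\in\partial W$ and $B(x,r)\subset B$, there is a unit vector $e=e(x,r)$ with
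$$B(x,r)\cap\{(y-x)\cdot e>\eta r\}\subset W\cap B(x,r)\subset\{(y-x)\cdot e>-\eta r\}.$$
We write $x_r=x+\frac r2e(x,r)$. Throughout, $\eta$ is small.

Let $D$ be $(\eta,R)$-regular. Patching the affine functions with a Whitney partition of unity gives a smooth function $t$ on $\{0<d<R/2\}$ with
$$|t/d-1|+\big||\nabla t|-1\big|+d|\nabla^2t|\le C\eta .$$
Let $y(s)$ be the *flow line* of $\nabla t/|\nabla t|^2$ through $y$, parametrized so that $t(y(s))=s$. Since $|y''(s)|\le C\eta/s$,
$$y(s)=y+(s-t(y))\,y'(s)+O(\eta s)\qquad\text{for }t(y)\le s<R/4.\tag{3.1}$$

**Lemma 3.1.** *Let $D$ be $(\eta,R)$-regular, and let $B$ be a ball of radius $r_0\le R/100$ that meets $\partial D$. Then every component $W$ of $D\cap B$ is $C\eta$-flat in $B$.*

We call such a component a *piece* of $D$.

*Proof.* Let $y,z\in W$ and $s\ge\max\{t(y),t(z),4|y-z|\}$. Suppose that $|y(s)-z(s)|\le s/2$, and let $e$ be the direction of $z'(s)$. Then $y'(s)=e+O(\eta)$ and $e\cdot(y(s)-z(s))=O(\eta s)$. So (3.1) gives
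$$|y(s)-z(s)|\le|y-z|+C\eta s\le s/3,\qquad e\cdot(y-z)=t(y)-t(z)+O(\eta s).\tag{3.2}$$
At $s=8r_0$, the improvement from $s/2$ to $s/3$ and the connectedness of $W$ show that (3.2) holds for all pairs $y,z$. By continuity in $s$, it then holds for all smaller admissible $s$.

Now let $x\in\partial W$ and $B(x,r)\subset B$. Take $z\in W$ within $\eta r$ of $x$, and take $s=5r$. We get $d(y)=e\cdot(y-x)+O(\eta r)$ on $\overline W\cap B(x,r)$, which proves the outer inclusion. It also shows that the cap $B(x,r)\cap\{(y-x)\cdot e>C\eta r\}$ misses $\partial W$. This cap contains the point $z(r/2)\in W$, so it lies in $W$. ∎

### 3.2. Harmonic functions

Flat sets satisfy the corkscrew and Harnack chain conditions [KT, Theorem 3.1]. Hence the boundary Hölder and Carleson estimates [JK, Lemmas 4.1 and 4.4], whose proofs are local, apply in the following form. There are $L_0,\gamma_0>0$ such that, if $W$ is $\eta$-flat in $B(x,L_0r)$ and $G\ge0$ is harmonic there and vanishes continuously on $\partial W$, then
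$$G(y)\le C\big(d(y)/r\big)^{\gamma_0}G(x_r)\qquad\text{for }y\in W\cap B(x,r).\tag{3.3}$$

We use the pointwise condition
$$G+\Big|\frac{d|\nabla G|}G-1\Big|+\frac{d^2|\nabla^2G|}G\le\epsilon.\tag{$H_\epsilon$}$$
By (2.1), it implies $G\mathcal T\le C\epsilon|\nabla G|$ and $d\,\mathcal T\le C\epsilon$.

**Lemma 3.2.** *For each $\epsilon>0$ there is $\eta>0$ with the following property. Suppose that $W$ is $\eta$-flat in $B(y,d(y)/\eta)$, and that $G>0$ is harmonic there and vanishes on $\partial W$. If $G(y)\le\epsilon/2$, then $(H_\epsilon)$ holds at $y$.*

*Proof.* Rescale so that $d(y)=G(y)=1$, and let $\eta\to0$. By (3.3), a subsequence converges to a positive harmonic function on a half-space with zero boundary values. Such a function is linear. ∎

**Lemma 3.3.** *For each $\epsilon>0$ there are $\eta,d_0>0$ with the following property. Let $W$ be bounded, connected and $\eta$-flat in $B(x,1/\eta)$, with $x\in\partial W$. For $0<\sigma\le\eta$, let $\Phi$ be the inversion about $x-\sigma e(x,2\sigma)$, followed by a similarity normalizing $D=\Phi(W)$. Then $B_{1-\epsilon}\subset D\subset B_{1+\epsilon}$. On $\Phi(W\cap B(x,4))\setminus\{0\}$, the Green function of $D$ satisfies $\nabla G\ne0$ and $G\mathcal T\le\epsilon|\nabla G|$, and $(H_\epsilon)$ holds wherever $d\le d_0$.*

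*Proof.* Take a sequence with $\eta_j\to0$. At scale $\sigma_j$, the sets converge to a half-space, and the remote parts are mapped close to $y_\infty=\Phi(\infty)$. Hence $D_j\to B_1$, and $g_j\to0$ smoothly on compact subsets of $B_1$. It suffices to prove $(H_{o(1)})$ at any points $y_j\in\Phi(W_j\cap B(x,4))$ with $d(y_j)\to0$. Rescale by $d(y_j)$.

If $|y_j-y_\infty|/d(y_j)\to\infty$, then $\Phi$ is asymptotically a similarity at this scale, and the proof of Lemma 3.2 applies.

Otherwise, the relevant scale in $W_j$ is bounded and much larger than $\sigma_j$. So $\Phi$ converges to an inversion about a boundary point of a half-space, and the rescaled sets again converge to a half-space. Through the Kelvin transform, (3.3) bounds $G/G(y_j)$ locally away from $y_\infty$. The maximum principle bounds it near $y_\infty$. The limit is positive, harmonic and locally bounded, and it vanishes on the boundary except possibly at one point. It is therefore linear. ∎

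### 3.3. Approximation by spheres

A *sphere polynomial* is a function $\mathbf q=a+p\cdot y+\kappa|y|^2$. A measure $\mu$ on $\partial W$ is *admissible* if $\mu(B(y,s))\le s^m$ for all balls. For $x\in\partial W$, define
$$\vartheta(x,r)=\inf_{|\nabla\mathbf q(x)|=1}\ \sup_{\mu\text{ admissible}}\ r^{-n}\int_{B(x,r)}|\mathbf q|\,d\mu .$$

**Lemma 3.4.** *Let $W$ be $\eta$-flat in $B(x,r)$.*

1. *There is a minimizer $\mathbf q_{x,r}$ with $|\mathbf q_{x,r}-(y-x)\cdot e|\le C\eta r$ on $B(x,r)$.*
2. *If $B(x',r')\subset B(x,r)$ and $r'\ge r/4$, then for some $\lambda=1+O(\eta)$,*
$$|\mathbf q_{x',r'}-\lambda\mathbf q_{x,r}|\le Cr\big(\vartheta(x,r)+\vartheta(x',r')\big)\quad\text{on }B(x,r).$$
*If $x'=x$, one may take $\lambda=1$.*
3. *If $\vartheta(x',r')\le\Theta$ whenever $B(x',r')\subset B(x,r)$, then $|\mathbf q_{x,r}|\le C\Theta r$ on $\partial W\cap B(x,r/2)$.*

*Proof.* Take $x=0$, $r=1$ and $e=e_n$. Above each $y'$ with $|y'|\le1/2$, select the highest point of $\partial W\cap B_1$. The image $\mu$ of Lebesgue measure under this map is a constant multiple of an admissible measure, and it is carried by $\{|y_n|\le\eta\}$. Hence
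$$\|\mathbf p\|_{L^\infty(B_1)}\le C\int|\mathbf p|\,d\mu\qquad\text{for }\mathbf p=a+p'\cdot y'+\kappa|y|^2.$$
Testing with $y_n$ shows that $\vartheta\le C\eta$, and (1) follows. For (2), work in $B(x',r')$ and choose $\lambda$ to cancel the normal coefficient. When $x'=x$, the normalization of the gradients gives $|\lambda-1|\le C(\vartheta(x,r)+\vartheta(x,r'))$. For (3), sum (2) over dyadic scales at a boundary point $y$, and use that $\mathbf q_{y,s}(y)\to0$ as $s\to0$. ∎

If $\mathbf q$ is a sphere polynomial and $\Phi$ is a Möbius map, then $|\Phi'|^{-1}\mathbf q\circ\Phi$ is a sphere polynomial. Consider a ball whose radius is a small fraction of its distance from the center of inversion. There $\Phi$ is close to a similarity, so it preserves flatness, with a slightly larger constant, and admissibility, up to a constant factor. On such balls,
$$\vartheta_W(x,r)\le C\,\vartheta_{\Phi(W)}(\Phi(x),r')\qquad\text{if }2|\Phi'(x)|r\le r'\le C|\Phi'(x)|r.\tag{3.4}$$

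**Lemma 3.5.** *Let $W$ be $\eta$-flat in $B(x,100r)$. Suppose that $G>0$ is harmonic there, vanishes continuously on $\partial W$, and satisfies $(H_\epsilon)$, with $\epsilon$ small. Then*
$$\vartheta(x,r)^2\le C\,\frac{r^{2-n}}{P(x_r)}\int_{W\cap B(x,100r)}P\mathcal T^2 .$$

*Proof.* Take $r=1$, and denote the right side, without the constant, by $E^2$. Put $k=|\nabla b(x_1)|$, so that $k\le C\epsilon$. Along Harnack chains, the bound $d|\nabla\phi|\le C\epsilon$ gives $|\nabla b|\le Ck\,d^{-C\epsilon}$. A flat boundary is porous, so a small fixed negative power of $d$ is integrable. By (2.3) and Cauchy–Schwarz,
$$\int_{W\cap B(x,64)}\big(|T|+|\nabla Z|\big)\le CkE .$$

Let $B_0=B(x_1,1/4)$ and $1\le\rho\le16$. Each $y\in\overline W\cap B(x,\rho)$ is reached from $B_0$ by a chain of Whitney balls in $B(x,4\rho)$, with geometrically decreasing radii. Summing Poincaré's inequality along the chain gives
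$$|h(y)-h_{B_0}|\le C\int_{\text{chain}}|y-z|^{1-n}|\nabla h(z)|\,dz,$$
where $h_{B_0}$ is the average over $B_0$. Integrate in $y$. For boundary points $y$, the chain contains $z$ only if $|y-z|\le Cd(z)$. Thus, for every admissible $\mu$,
$$\int_{W\cap B(x,\rho)}|h-h_{B_0}|+\int_{B(x,\rho)}|h-h_{B_0}|\,d\mu\le C\int_{W\cap B(x,4\rho)}|\nabla h|,$$
where the boundary term is included when $h$ is continuous up to the boundary.

Choose the sphere polynomial $Q$ with $\nabla^2Q=Z_{B_0}I$ such that $F-Q$ and its gradient have mean zero on $B_0$. Apply the last inequality successively to $Z$, to $\nabla(F-Q)$, and to $F-Q$. Since $F=1/2$ on $\partial W$, this gives $\int_{B(x,1)}|\frac12-Q|\,d\mu\le CkE$. Finally, $|\nabla Q(x)|\ge ck$, because $\nabla F$ is nearly constant on $B_0$ and $Z_{B_0}\le Ck^2$. ∎

## 4. Limits of domains with vanishing deficit

### 4.1. Local rigidity

From now on, hyperplanes are counted as spheres.

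**Proposition 4.1.** *There are $\eta,r_1>0$ with the following property. Let $\delta(\Omega_j)\to0$, and let $W_j$ be pieces of $\Omega_j$ that are $\eta$-flat in $B_{2/\eta}$, with $0\in\partial W_j$. If $W_j$ and $\partial W_j$ converge locally to $W$ and $\partial W$, then $\partial W$ coincides with a sphere in $B_{r_1}$.*

*Proof for $n\ge4$.* *Step 1. A weighted sum over scales.* Fix $x\in\partial W\cap B_1$ and a small $\sigma$. Apply Lemma 3.3 to $W_j$ at boundary points converging to $x$. Choose a cutoff $\zeta$ that equals $1$ on $\Phi(B(x,1))$ and vanishes outside $\Phi(B(x,2))$, with $|\nabla\zeta|\le C/\sigma$. Test functions supported in $\operatorname{supp}\zeta$ extend by zero to $\Omega_j$. So Proposition 2.2 applies with $\delta=\delta(\Omega_j)$.

Put $s_k=2^{-k}$. We consider indices $k\ge0$ with $s_k\ge L\sigma$, where $L$ is large and fixed. Let $\log P_k$ be the average of $\log P$ over $\Phi(B(x_{2s_k},s_k/4))$, and put
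$$\mathcal U_k=\Phi\big(W\cap\{s_k/4<|y-x|<4s_k\}\big),\qquad E_k^2=\frac{(2^k\sigma)^{2-n}}{P_k}\int_{\mathcal U_k}P\mathcal T^2 .$$
The set $\mathcal U_k$ has size comparable to $2^k\sigma$, and $(H_\epsilon)$ holds on it.

With $M=G(\Phi(x_2))\le1$, we have $P_0\asymp(M/\sigma)^\beta\ge M$. By (3.3) and Caccioppoli's inequality, the mean of $|\nabla G|^2$ over $\operatorname{supp}\nabla\zeta$ is at most $C(M/\sigma)^2$. Hence $\mathcal R\le C\sigma^{n-2}P_0$.

Let $j\to\infty$. The Green functions subconverge, with zero boundary values by (3.3). Fatou's lemma gives, for the limit,
$$\sum_{k\ge2}2^{k(n-2)}P_kE_k^2\le CP_0 .$$
By $(H_\epsilon)$ and Poincaré's inequality, $|\log(P_{k+1}/P_k)|\le C\min\{\epsilon,E_k\}$. The first bound gives $P_k\ge c2^{-k/2}P_0$, and so $E_k\le C2^{-3k/4}$. The second bound then gives $P_k\ge cP_0$. Since $n\ge4$, it follows that $\sum4^kE_k^2\le C$.

Apply Lemma 3.5 and (3.4), and let $\sigma\to0$. For a small constant $c_1>0$, we obtain
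$$\sum_{k\ge2}4^k\sup\big\{\vartheta(y,c_1s_k)^2:\ y\in\partial W,\ s_k/2\le|y-x|\le2s_k\big\}\le C\tag{4.1}$$
for every $x\in\partial W\cap B_1$.

*Step 2. The boundary is a graph.* In particular, $\vartheta(y,r)\le Cr$ for $y\in\partial W\cap B_{1/2}$ and $r=c_1s_k$. By Lemma 3.4(2), the vectors $\nabla\mathbf q_{y,r}(y)$ change by $O(r)$ from one scale to the next, and the quadratic coefficient of $\mathbf q_{y,r}$ is $O(\log(1/r))$. So, in a ball of fixed radius, all the normals $e(y,r)$ are close to one vector. There $\partial W$ is the graph of a function $f$ with small Lipschitz constant.

*Step 3. The graph is umbilic.* For a function $h$ on $\mathbb R^m$, put $Y(h)=\nabla h/\sqrt{1+|\nabla h|^2}$. Let $\Xi(h)$ be the part of the matrix $\nabla Y(h)$ orthogonal to the identity. It vanishes if the graph of $h$ is a sphere.

Let $f_r$ be the mollification of $f$ at scale $r/4$, and let $y=(y',f(y'))$. Near $y$, the zero set of $\mathbf q_{y,r}$ is the graph of a function $h$, with $|\nabla^ih|\le C\log^{i-1}(1/r)$ for $i\le3$. The mean of $|f-h|$ on $B(y',r/4)$ is at most $Cr\vartheta(y,r)$. Comparing the first two derivatives of $f_r$ and $h$ at $y'$ gives
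$$|\Xi(f_r)(y')|\le C\frac{\vartheta(y,r)}r+Cr\log^2\frac1r .$$
For a fixed unit vector $\xi\in\mathbb R^m$, (4.1) therefore gives
$$\sum_k|\Xi(f_{c_1s_k})(x'+s_k\xi)|^2\le C.$$
Integrating in $x'$ shows that $\Xi(f_{c_1s_k})\to0$ in $L^2$ on a fixed disc. Thus $\nabla Y(f)$ is a scalar matrix in the sense of distributions. Since $m\ge2$, we get $Y(f)=\kappa y'+p$, so the graph is a sphere.

*Proof for $n=3$.* Here $S_*=\sqrt\pi$ and $q=4$. Take $x=0$. Let $\sigma_j\to0$, and let $\Phi_j$ be the inversion in the unit sphere centered at $x_{\sigma_j}\in W_j$. It maps $\Omega_j$ to an exterior domain $\Omega^*$ whose boundary lies in a ball of radius $C/\sigma_j$. By flatness, $\partial W_j\cap B_3$ lies in a single component of $\partial\Omega_j$. Denote the image of that component by $\Sigma$.

Let $h$ minimize the Dirichlet integral on $\Omega^*$ among functions that decay at infinity, equal $1$ on $\Sigma$, and are constant on each other boundary component. Then $0<h\le1$, and $h$ has zero flux through the other components. At infinity, $h=c_j|y|^{-1}+O(|y|^{-2})$. The number $c_j$ is at least the capacity of $\Sigma$. As $\Sigma$ projects onto a set containing a disc of radius $c/\sigma_j$, we have $c_j\to\infty$. Put $G=1-h$ and $u=|\nabla h|^{1/2}$.

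*Step 1. The numerator.* Almost every level set of $h$ is a connected closed surface. To see this, extend $h$ by constants. The zero flux condition excludes any bounded component of $\{h\ne s\}$ that does not contain $\Sigma$. So $\{h\neq s\}$ has only two components.

Off the critical set, $\Delta|\nabla h|=|\nabla h|(|A|^2+|\tau|^2)$ and $4|\nabla u|^2=|\nabla h|(4H^2+|\tau|^2)$. Integrate the Laplacian of the subharmonic function $(|\nabla h|^2+\varepsilon)^{1/2}$, and let $\varepsilon\to0$. This gives
$$\int_{\nabla h\neq0}|\nabla h|(|A|^2+|\tau|^2)\le-2\int_{\partial\Omega^*}Hu^2,$$
where $H$ on the right is the mean curvature of $\partial\Omega^*$. In particular, $u$ has finite energy, and its Kelvin transform belongs to $H^1(\Omega_j)$. The coarea formula and Gauss–Bonnet give
$$\mathcal N_{\Omega^*}(u)\le\frac14\int|\nabla h|(4H^2-|A|^2)=\pi\int_0^1\chi(\{h=s\})\,ds\le2\pi.\tag{4.2}$$

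*Step 2. The denominator.* Let $\zeta$ be a smooth cutoff on $\Phi_j(W_j)$, equal to $1$ on $\Phi_j(W_j\cap B_1)$ and to $0$ outside $\Phi_j(W_j\cap B_2)$. Extend it by zero to $\Omega^*$. Put $M_j=G(\Phi_j(x_2))\le1$. By (2.2), $u$ is subharmonic. Green's identity for $u$ and $G\zeta$, together with (3.3) on $\operatorname{supp}\nabla\zeta$, gives
$$\int_\Sigma|\nabla h|^{3/2}\ge4\pi c_j^{1/2}-\int u\,|\Delta(G\zeta)|\ge4\pi c_j^{1/2}-CM_j^{3/2}.$$
Since $\int_\Sigma|\nabla h|=4\pi c_j$, Cauchy–Schwarz yields
$$\|u\|^2_{L^4(\partial\Omega^*)}\ge\sqrt{4\pi}-CM_j^{3/2}c_j^{-1/2}=\sqrt{4\pi}-o(M_j).\tag{4.3}$$

*Step 3. The first variation.* We have $G\ge1/2$ outside a ball of radius $C/\sigma_j$, so Harnack chains give $M_j\ge c\sigma_j^C$. Choose $\sigma_j\to0$ so slowly that $\delta(\Omega_j)=o(M_j)$. By (3.3), $G/M_j$ subconverges to a positive harmonic function $\hat G$ on the inverse image of $W\cap B_1$ under the limiting inversion, with zero values on the image of $\partial W\setminus\{0\}$.

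Put $\hat u=|\nabla\hat G|^{1/2}$, and test with $u+M_j^{1/2}\xi$, where $\xi$ is smooth and compactly supported in this set. By (4.2) and (4.3),
$$-2\int\hat u\,\Delta\xi+\int|\nabla\xi|^2\ge0\qquad\text{for all such }\xi .$$
Hence $\hat u$ is harmonic, and (2.2) gives $\mathring A=0$ and $\tau=0$. Near a regular point, the level sets of $\hat G$ are thus concentric spheres or parallel planes. By analyticity, $\hat G$ is either affine or of the form $a+a'|y-z|^{-1}$. Its zero set is a sphere, and by flatness so is $\partial W$ near $0$. ∎

### 4.2. The first irregular scale

Fix $\eta$ so small that the preceding results apply, after rescaling, to the pieces of $(\eta,1)$-regular sets. Let $\delta(\Omega_j)\to0$.

In a smooth domain, all points sufficiently close to the boundary are regular, while a maximum point of $d$ is not. So, after similarities, we may assume that $\Omega_j$ is $(\eta,1)$-regular and that the origin is not $\eta$-regular, with $1\le d_j(0)\le2$. Along a subsequence, $d_j\to d$ locally uniformly. Let $D$ be the component of $\{d>0\}$ containing $0$. Each compact subset of $D$ lies in $\Omega_j$ for large $j$.

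Conversely, fix $L$, and let $W_j$ be the component of $\Omega_j\cap B_L$ containing $0$. Then
$$\text{every point of }W_j\text{ lies within }o(1)\text{ of }D.\tag{4.4}$$
Indeed, for small $s>0$, move the points of $W_j$ with $t<s$ along their flow lines to the level $s$. This moves them by at most $2s$. It produces a bounded connected set containing $0$ on which $d_j\ge s/2$, and such a set lies in $D$ for large $j$.

By Lemma 3.1 and Proposition 4.1, each point of $D$ with small $d$ lies in a one-sided neighborhood, of fixed size, of a spherical cap in $\partial D$. Overlapping caps belong to the same sphere. Thus $\partial D$ is a union of complete spheres, each with a one-sided collar of fixed width in $D$. The connected set $D$ lies on one side of each sphere. The collars make the spheres disjoint and locally finite.

**Lemma 4.2 (Semicontinuity).** *Fix $L'>0$, and take $L$ large. Along a subsequence there are functions $\varphi_j$ on $W_j\cap B_{L'}$, equal to $1$ outside a prescribed neighborhood of $\partial D$, with the following property. Let $U_j$ be uniformly Lipschitz and supported in $B_{L'}$, with $U_j\to U$ uniformly. Put $u_j=\varphi_jU_j$ on $W_j$, and $u_j=0$ elsewhere in $\Omega_j$. Then*
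$$\limsup_j\Big(\mathcal N_{\Omega_j}(u_j)-\int_{W_j}|\nabla U_j|^2\Big)\le\frac{n-2}2\int_{\partial D}HU^2,\qquad \int_{\partial\Omega_j}|u_j|^q\to\int_{\partial D}|U|^q .$$

*Proof.* Choose $L>L'+2$ so that $D\cap B_{L'+1}$ lies in one component of $D\cap B_L$. Let $G_j$ be the Green function of $W_j$ with pole $0$. By (3.3), a subsequence converges on $D\cap B_{L'+1}$ to a positive function $G$ with zero values on $\partial D$. The limit is smooth up to $\partial D$, where $\nabla G\ne0$. Extend the associated function $P$ smoothly across $\partial D$.

Set $\varphi_j=(P_j/P)^{\psi/2}$, where $\psi$ is a cutoff equal to $1$ near $\partial D$ and supported in a thin neighborhood of it. By Lemmas 3.1 and 3.2, $G_j$ satisfies $(H_\epsilon)$ in this neighborhood.

On $\{G_j>\sigma\}$ we have $\varphi_j\to1$ in $C^1$. On $\{G_j<\sigma\}$, apply Lemma 2.1 with $\zeta=U_j/\sqrt P$. Let $j\to\infty$ and then $\sigma\to0$. The first term on the right of that lemma tends to $\frac{n-2}2\int_{\partial D}HU^2$, the second is nonpositive, and the third tends to zero. The last is at most
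$$C\int_{\{G_j<2\sigma\}\cap B_{L'}}\big(|\nabla G_j|^\beta+|\nabla G_j|^{1+\beta}\big).$$
This tends to zero by Hölder's inequality: $\nabla G_j$ is bounded in $L^2$ there, $1+\beta<2$, and the volume of the layer tends to zero by (4.4).

On the boundary, $|u_j|^q=|U_j|^qP^{-q/2}|\nabla G_j|/(n-2)$. The measures $|\nabla G_j|\,d\mathcal H^m$ are the distributional Laplacians of the zero extensions of $G_j$ away from the pole. They therefore converge weakly to $|\nabla G|\,d\mathcal H^m$, which proves the second assertion. ∎

Put $\Lambda=n+3$. Call a hole $K$ of $\Omega$ *removable* if there are $a\in K$ and $\rho>0$ such that
$$K\subset B(a,2\rho),\qquad B(a,10\Lambda\rho)\setminus K\subset\Omega,$$
and there is a function $\varphi$, equal to $1$ outside $B(a,2\rho)$, with the following property. Whenever $U>0$ and $\rho|\nabla\log U|\le1$ on $B(a,3\rho)$,
$$\int_{B(a,3\rho)\setminus K}|\nabla(\varphi U)|^2+\frac{n-2}2\int_{\partial K}H\varphi^2U^2\le\int_{B(a,3\rho)}|\nabla U|^2-c_2\rho^{n-2}U(a)^2.\tag{4.5}$$
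Here $H$ is the mean curvature of $\partial\Omega$, and $c_2=\frac{n-2}4e^{-6}\omega$.

**Proposition 4.3.** *There is $r_*>0$, and for each $\epsilon>0$ there is $\delta_1>0$, such that every domain with $\delta(\Omega)\le\delta_1$ satisfies one of the following.*

- *(a) The boundary is connected. A similar copy of $\Omega$ is normalized, lies between $B_{1-\epsilon}$ and $B_{1+\epsilon}$, and is $C\eta$-flat in every ball of radius $r_*$.*
- *(b) The domain has a removable hole.*

*Proof.* It suffices to show that (a) or (b) holds along a subsequence of the sequence above.

Suppose that $\partial D$ contains two spheres. A Möbius map takes $D$ to $B_1$ with at least one ball removed. Test with the function $1$, cut off in a small neighborhood of the image of $\infty$. The cost of the cutoff tends to zero because $n\ge3$, while each removed ball contributes a negative boundary term. So some $U\in C_c^\infty(\mathbb R^n)$ has quotient less than $S_*$ on $D$. By Lemma 4.2 and (4.4), this contradicts $\delta(\Omega_j)\to0$.

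Hence $\partial D$ is a single sphere. Since the origin is irregular for $\Omega_j$ and $d_j(0)\le2$, this sphere is not a plane, and its radius $\rho$ is at most $C/\eta$. Regularity at scales below $1$ gives $\rho\ge c$. Let $a$ be its center.

For a small fixed $s$, the level set $\{t_j=s\}$ has a component $S_j$ that is a radial graph over $\partial D$. The downward flow lines from $S_j$ form a collar. This collar is open and closed in the part of $\Omega_j$ on the corresponding side of $S_j$. Since $\Omega_j$ is connected, the collar is all of that part. It ends on a subset of $\partial\Omega_j$ that is a nested intersection of compact connected sets, hence is connected. By (4.4), this subset converges to $\partial D$.

If $D$ is a ball, it follows that $\partial\Omega_j$ is connected and that $\Omega_j$ lies between balls converging to $D$. In each boundary ball of a small fixed radius, only one piece meets the concentric ball of a quarter of that radius. Indeed, every such piece contains points far from the boundary, and these lie in one connected subset of $\Omega_j$ in the ball. Lemma 3.1 now gives (a).

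If $D$ is the exterior of a ball, we obtain a hole $K_j$ converging to $\overline{B(a,\rho)}$, with $B(a,10\Lambda\rho)\setminus K_j\subset\Omega_j$ for large $j$. Take $\varphi=\varphi_j$ from Lemma 4.2. Suppose that (4.5) fails for a sequence $U_j$, normalized by $U_j(a)=1$. These functions are uniformly Lipschitz and at least $e^{-3}$. Cut them off outside $B(a,2\rho)$, which does not affect the difference of the energies. Since $H=-1/\rho$ on $\partial D$, Lemma 4.2 gives a contradiction. Thus (b) holds. ∎

## 5. The global estimates

### 5.1. Connected boundary

Suppose that $\partial\Omega$ is connected and that $\delta=\delta(\Omega)$ is small. Then $\Omega$ has no holes, so Proposition 4.3(a) holds. Normalize $\Omega$. We use Lemma 3.2 near the boundary, and the smallness of $g$ away from it. They show that Proposition 2.2 applies with $\zeta=1$, and that $d|\nabla\log P|\le1$. With (2.5) and (2.6), we get
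$$\int_\Omega P\mathcal T^2\le C\delta,\qquad \mathcal N_\Omega(\sqrt P)\le\frac{n-2}2\omega+C\delta,\qquad \int_{\partial\Omega}P^{q/2}=\omega.\tag{5.1}$$
The Green function has no critical points in $\overline\Omega\setminus\{0\}$. Its gradient flow therefore shows that $\overline\Omega$ is diffeomorphic to a closed ball.

Fix a small radius $r_2$. Since $P(x_{r_2})\asymp1$, Lemma 3.5 gives
$$\vartheta(x,r_2)\le C\delta^{1/2}\qquad(x\in\partial\Omega).\tag{5.2}$$

To reach smaller scales, fix a large $L$, and let $r\le r_2/L$. Invert about the exterior point $x-Lr\,e(x,2Lr)$. The image is a domain with connected boundary and the same deficit, so after normalization it also satisfies (5.2). The resulting Möbius map has $|\Phi'(x)|\asymp1/(Lr)$. For suitable $L$, (3.4) therefore gives
$$\vartheta(x,r)\le C\delta^{1/2}\qquad(x\in\partial\Omega,\ r\le r_2/L).$$

Apply Lemma 3.4(3) at the scale $r_2/L$, and then Lemma 3.4(2) along chains of boundedly many balls. This yields a single sphere polynomial $\mathbf q$ with bounded coefficients, with unit gradient at one boundary point, and with
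$$|\mathbf q|\le C\delta^{1/2}\quad\text{on }\partial\Omega .$$
Since $\partial\Omega$ is close to $S^m$, the polynomial is close to $\pm(1-|y|^2)/2$. So $\partial\Omega$ lies within $C\delta^{1/2}$ of a sphere close to $S^m$. This proves Theorem 2 for connected boundaries.

### 5.2. Holes

Now let $\Omega$ be any domain with small deficit $\delta$.

*Step 1. Filling a hole does not increase the deficit.* Let $\Omega'$ be a domain with $C^*_{\rm Esc}(\Omega')>0$. Let $K$ be a hole of $\Omega'$ that satisfies (4.5), with $B(a,\Lambda\rho)\subset\Omega'\cup K$. The constant of $\Omega'\cup K$ can be computed using positive harmonic functions $U$. These satisfy $\rho|\nabla\log U|\le1$ on $B(a,3\rho)$. By (4.5), passing from $U$ to $\varphi U$ lowers the energy, and it does not lower the trace norm. Hence
$$\delta(\Omega'\cup K)\le\delta(\Omega').\tag{5.3}$$

By Proposition 4.3 and (5.3), we can fill the holes one at a time, in an order $K_1,\dots,K_J$, so that each is removable when it is filled. Let $a_i$, $\rho_i$ and $\varphi_i$ be the corresponding data. Then $\delta(\widehat\Omega)\le\delta$, so Section 5.1 applies to $\widehat\Omega$. Normalize $\widehat\Omega$. It remains to estimate the volume of the holes.

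*Step 2. A disjoint subfamily.* Put $B^i=B(a_i,\Lambda\rho_i)$. If $i<k$, then $|a_i-a_k|\ge10\Lambda\rho_i$. So $B^i\cap B^k\ne\emptyset$ forces $\rho_k\ge9\rho_i$.

Let $I$ be the set of indices $i$ such that $B^i$ misses $B^k$ for every $k>i$. The balls $B^i$, $i\in I$, are disjoint. Following chains of intersecting balls, whose radii grow geometrically, shows that every hole lies in $B(a_i,4\Lambda\rho_i)$ for some $i\in I$. Thus
$$|\widehat\Omega\setminus\Omega|\le C\sum_{i\in I}\rho_i^n.\tag{5.4}$$

Starting again from $\Omega$, fill only the holes with $k\notin I$, in increasing order. At each stage, $B^k$ meets no other remaining hole, so (5.3) applies. Therefore $\Omega''=\widehat\Omega\setminus\bigcup_{i\in I}K_i$ satisfies $\delta(\Omega'')\le\delta$.

*Step 3. The volume estimate.* Let $d$ be the distance to $\partial\widehat\Omega$, and put $d_i=d(a_i)\ge10\Lambda\rho_i$. Suppose that $U>0$ on $\widehat\Omega$ satisfies
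$$d|\nabla\log U|\le n,\qquad \mathcal N_{\widehat\Omega}(U)\le\tfrac{n-2}2\omega+C\delta,\qquad \int_{\partial\widehat\Omega}U^q=\omega .$$
Testing $\Omega''$ with $U\prod_{i\in I}\varphi_i$ and using (4.5) gives
$$\sum_{i\in I}\rho_i^{n-2}U(a_i)^2\le C\delta.\tag{5.5}$$

First take $U=\sqrt P$, which is admissible by (5.1). Integrating $d|\nabla\log P|\le1$ along flow lines gives $P\ge cd^2$. Hence
$$\sum_{i\in I}\rho_i^{n-2}d_i^2\le C\delta.$$

Next fix $i\in I$. Invert about an exterior point whose distances to $\widehat\Omega$ and to $a_i$ are both comparable to $d_i$, and normalize the image. Let $\Phi$ be the resulting map, and let $\tilde P$ be the function associated with $\Phi(\widehat\Omega)$. Take
$$U=|\Phi'|^{(n-2)/2}\,(\tilde P\circ\Phi)^{1/2}.$$
We have $d|\nabla\log|\Phi'||\le2$, and the distance from $\Phi(y)$ to the new boundary is at least $|\Phi'(y)|d(y)/2$. So $U$ is admissible, by (5.1) for the image. Moreover, $U(a_i)^2\asymp d_i^{2-n}$. Thus (5.5) gives $(\rho_i/d_i)^{n-2}\le C\delta$.

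Combining the two bounds,
$$\sum_{i\in I}\rho_i^n=\sum_{i\in I}\rho_i^{n-2}d_i^2\Big(\frac{\rho_i}{d_i}\Big)^2\le C\delta^{1+\frac2{n-2}}.$$
With (5.4), this completes the proof of Theorem 2. It gives $\mathcal A(\Omega)\le C\delta^{1/2}$ when $\delta\le\delta_n$. Since always $\mathcal A\le2$, Theorem 1 follows. ∎

**Remark 5.1 (Optimality).** Let $Y$ be a nonzero spherical harmonic of degree two. Then $\delta(\Omega_{tY})\asymp t^2$ and $\mathcal A(\Omega_{tY})\asymp|t|$ as $t\to0$ [MS, Corollary 2.5]. So the exponent $2$ in Theorem 1 and the exponent $1/2$ in Theorem 2 are optimal.

For the exponent $n/(n-2)$, consider the shell $B_1\setminus\overline{B_\rho}$ with $\rho$ small. It is conformal to a cylinder of length $L=\log(1/\rho)$. Put $\nu_\ell=\ell+\frac{n-2}2$. On the cylinder, the least energy with boundary values $f$ and $h$ is
$$\sum_\ell\nu_\ell\Big((\|f_\ell\|_2^2+\|h_\ell\|_2^2)\coth\nu_\ell L-\frac{2\langle f_\ell,h_\ell\rangle}{\sinh\nu_\ell L}\Big),$$
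where $f_\ell$ and $h_\ell$ are the components of degree $\ell$. By symmetry, assume that $\|f\|_q=1\ge\|h\|_q=s$. The sharp inequality for the ball shows that the energy is at least $S_*(1+s^2)-C\rho^{(n-2)/2}s$. The squared trace norm is at most $1+\beta s^2$, and $\beta<1$. Hence $\delta\le C\rho^{n-2}$, while the hole has volume comparable to $\rho^n$. This example also shows that the inner inclusion in Theorem 2 fails if $\widehat\Omega$ is replaced by $\Omega$.
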